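# Sequential Offering Without Derivatives: A Short Proof That Greedy Ranking Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform offers a job to workers one at a time, choosing both the order and the wages. Ma, Ma, and Romero (2026) proved that approaching the best-matched workers first maximizes welfare when private costs have a smooth, non-increasing and convex density. We give a shorter proof that uses neither dynamic programming nor differentiation. We describe a policy by the probability that each worker gets the job. Sorting these probabilities into decreasing order lowers the expected cost, by a comparison of two chord slopes, and the rearrangement inequality finishes the proof. The argument needs only a concave cost distribution function, so the convexity and smoothness assumptions on the density can be dropped. It applies equally to platform profit.

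## 1. Introduction

A platform that makes sequential offers must decide whom to approach first. The natural choice is the worker who suits the job best. However, early offers are kept low because other candidates remain, so it might pay to hold the best worker in reserve. Ma, Ma, and Romero (2026), henceforth MMR, showed that this never helps for a large class of cost distributions.

Their proof compares two rankings, each under its own optimal wages. Those wages depend on one another through a recursion, which makes the comparison delicate. We instead compare policies that give *every worker the same chance of getting the job*. Such policies create the same expected match value, so only their costs need comparing.

For example, take two workers with costs uniform on $[0,1]$. Offering $1/4$ to the first and then $2/3$ to the second assigns them the job with probabilities $1/4$ and $1/2$, at expected cost $19/96$. Reversing the order and offering $1/2$ to each preserves both workers' probabilities, and the expected cost falls to $18/96$. We show that this is the general pattern: it is cheaper to approach first the worker who is more likely to end up with the job.

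### 1.1. Model Description

Worker $i$ has a known value $v_i$ and a private cost, drawn independently from a common distribution $F$. The job goes to the first worker whose offer covers their cost. Welfare is that worker's value minus their cost. *Greedy ranking* approaches the workers in decreasing order of value.

### 1.2. Main Contributions

**A shorter proof.** MMR derive a Bellman recursion, prove a local stability inequality using Jensen's inequality, and study the gain from an adjacent swap in three regions. The main region needs the sign of a third derivative and a quasi-concavity argument. Bounded supports need a further argument. We replace these steps with a change of variables (Lemma 1) and a comparison of two slopes (Lemma 2). No result of MMR is used.

**Weaker assumptions.** Theorem 1 requires only that $F$ be concave on $[0,\infty)$. It contains Theorem 1 of MMR, including the atom at zero and the terminal jump in density that they allow. It also covers Half-normal costs, which they treat with separate estimates. The Appendix obtains the same conclusion for profit.

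### 1.3. Connection to Order Selection in Optimal Stopping

The model is the free-order stopping problem of Hill (1983), restricted to translates of one random variable. Hill and Hordijk (1985) gave rules that identify the best order for several classes of distributions. For general distributions the problem is NP-hard (Agrawal, Sethuraman, and Zhang 2020). The closest work is MMR, and we know of no proof of their theorem other than their own.

### 1.4. Further Related Work

**Pricing in quantile space.** Treating the acceptance probability as the decision variable is standard in mechanism design (Bulow and Roberts 1989). MMR do this in their Appendix D, where they reduce other objectives to their main theorem. Their welfare cost function $K_W(q)$ equals $qM(q)$ in our notation.

**Interchange and rearrangement.** Adjacent interchanges are a classical tool in scheduling (Smith 1956), and MMR use them too. MMR also pair decreasing match probabilities with decreasing values, at fixed wages, in their Lemma 2. What we add is the interchange that preserves match probabilities, together with the proof that it lowers cost.

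## 2. The Model

We use the model of MMR. There are $n$ workers with real net values $v_1\ge\dots\ge v_n$. Their private costs are independent copies of a random variable $Z$ with distribution function $F$. A policy consists of a permutation $\boldsymbol u$ of $\boldsymbol v=(v_1,\dots,v_n)$ and net wages $\boldsymbol w\in\mathbb R^n$. The worker in position $t$, if reached, accepts when their cost is at most $w_t$. Expected welfare is

$$
V(\boldsymbol u,\boldsymbol w)=\sum_{t=1}^n\Big(\prod_{s<t}\big(1-F(w_s)\big)\Big)\,\mathbb E\big[(u_t-Z)\mathbf 1\{Z\le w_t\}\big].
$$

Write

$$
V(\boldsymbol u)=\sup_{\boldsymbol w}V(\boldsymbol u,\boldsymbol w),\qquad 
\mathsf{GRE}(\boldsymbol v)=V(\boldsymbol v),\qquad 
\mathsf{OPT}(\boldsymbol v)=\max_{\boldsymbol u}V(\boldsymbol u).
$$

**Assumption 1.** $F$ vanishes on $(-\infty,0)$ and is concave on $[0,\infty)$.

This allows an atom $F(0)>0$, bounded or unbounded support, and an infinite mean. Since $F$ is concave on $[0,\infty)$ and right-continuous at $0$, it is continuous on $[0,\infty)$.

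MMR assume that $Z\ge0$, that $Z$ has no atom except possibly at $0$, and that it has a non-increasing, convex, continuously differentiable density $f$ on its open support $(0,\bar z)$, where $\bar z\le\infty$. Extend $f$ by zero beyond $\bar z$. Then $f$ is non-increasing on $(0,\infty)$, so $F(w)=F(0)+\int_0^w f$ is concave on $[0,\infty)$. Their hypotheses therefore imply Assumption 1.

## 3. Optimality of Greedy Ranking

Assumption 1 is in force throughout this section. We first split welfare into a value term and a cost term. We then show that sorting the match probabilities improves both.

### 3.1. From Wages to Probabilities

Let $J=[0,1]$ if $F$ attains the value $1$, and let $J=[0,1)$ otherwise. For $q\in J$, define

$$
Q(q)=\min\{w\ge0: F(w)\ge q\},\qquad M(q)=\int_0^1Q(qs)\,ds .
$$

Thus $Q$ is the quantile function, and $M(q)$ is the mean cost among the cheapest fraction $q$ of workers. Given *acceptance probabilities* $\boldsymbol q\in J^n$, define the *match probabilities* and the *expected cost* by

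$$
p_t=q_t\prod_{s<t}(1-q_s),\qquad C(\boldsymbol q)=\sum_{t=1}^n p_tM(q_t).
$$

Note that $C$ does not depend on the ranking. Finally, put

$$
W(\boldsymbol u,\boldsymbol q)=\sum_{t=1}^n u_tp_t-C(\boldsymbol q).
$$

**Lemma 1.** *The function $M$ is non-decreasing and convex on $J$, and $V(\boldsymbol u)=\sup_{\boldsymbol q\in J^n}W(\boldsymbol u,\boldsymbol q)$ for every ranking $\boldsymbol u$.*

*Proof.* The function $Q$ is finite and non-decreasing. It is convex because its epigraph is $\{(q,w)\in J\times[0,\infty):q\le F(w)\}$, which is a convex set since $F$ is concave. As an average of the functions $q\mapsto Q(qs)$, the function $M$ inherits these properties.

Let $U$ be uniform on $(0,1)$. Then $Q(U)\le w$ exactly when $U\le F(w)$, so $Q(U)$ is distributed as $Z$ and

$$
\mathbb E\big[Z\,\mathbf 1\{Z\le w\}\big]=\int_0^{F(w)}Q(s)\,ds=F(w)\,M(F(w)).
$$

Hence $V(\boldsymbol u,\boldsymbol w)=W(\boldsymbol u,\boldsymbol q)$ when $q_t=F(w_t)$ for all $t$.

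By continuity, the only points of $J$ that are not values of $F$ are those in $(0,F(0))$. These do not affect the supremum. Indeed, $M$ vanishes on $[0,F(0)]$, so $W$ is affine in each $q_t$ on that interval, and $q_t$ can be moved to an endpoint without lowering $W$. ∎

### 3.2. Exchanging Adjacent Offers

**Lemma 2.** *Suppose $\boldsymbol q\in J^n$ has $p_t<p_{t+1}$. Then there is $\boldsymbol q'\in J^n$ with $C(\boldsymbol q')\le C(\boldsymbol q)$ whose match probabilities are those of $\boldsymbol q$ with $p_t$ and $p_{t+1}$ exchanged.*

*Proof.* If $q_t=0$, exchange $q_t$ and $q_{t+1}$, which leaves $C$ unchanged. Otherwise, put

$$
r=\prod_{s<t}(1-q_s),\qquad a=q_t,\qquad \beta=q_{t+1},\qquad b=(1-a)\beta .
$$

Then $p_t=ra$ and $p_{t+1}=rb$, so $0<a<b\le1-a$. Let $\alpha=a/(1-b)$. We have

$$
\alpha-a=b\alpha>0,\qquad \beta-b=a\beta>0,\qquad 
\beta-\alpha=\frac{(b-a)(1-a-b)}{(1-a)(1-b)}\ge0. \tag{1}
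$$

In particular, $b$ and $\alpha$ lie in $[0,\beta]\subseteq J$.

Form $\boldsymbol q'$ by replacing $(q_t,q_{t+1})=(a,\beta)$ with $(b,\alpha)$. The two match probabilities become $rb$ and $ra$. All other match probabilities are unchanged, because

$$
(1-b)(1-\alpha)=1-a-b=(1-a)(1-\beta).
$$

Using the first two identities in (1), we obtain

$$
\begin{aligned}
C(\boldsymbol q)-C(\boldsymbol q')
&=rb\,\big[M(\beta)-M(b)\big]-ra\,\big[M(\alpha)-M(a)\big]\\[2pt]
&=rab\left[\beta\cdot\frac{M(\beta)-M(b)}{\beta-b}-\alpha\cdot\frac{M(\alpha)-M(a)}{\alpha-a}\right].
\end{aligned}
$$

Both fractions are chord slopes of $M$, and they are non-negative because $M$ is non-decreasing. The first is at least the second because $M$ is convex, $b>a$ and $\beta\ge\alpha$. Since also $\beta\ge\alpha>0$, the bracket is non-negative. ∎

### 3.3. Global Optimality

**Theorem 1.** *Under Assumption 1, and in particular under the hypotheses of Theorem 1 of MMR, $\mathsf{GRE}(\boldsymbol v)=\mathsf{OPT}(\boldsymbol v)$ for every $n$ and all real net values $\boldsymbol v$.*

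*Proof.* Fix a ranking $\boldsymbol u$ and any $\boldsymbol q\in J^n$. Finitely many adjacent exchanges sort $p_1,\dots,p_n$ into non-increasing order $p^*_1\ge\dots\ge p^*_n$. By Lemma 2, these sorted values are the match probabilities of some $\boldsymbol q^*\in J^n$ with $C(\boldsymbol q^*)\le C(\boldsymbol q)$.

The rearrangement inequality states that a sum of products of two real sequences is largest when they are ordered alike (Hardy, Littlewood, and Pólya 1952, Theorem 368). Therefore

$$
W(\boldsymbol u,\boldsymbol q)=\sum_t u_tp_t-C(\boldsymbol q)\;\le\;\sum_t v_tp_t^*-C(\boldsymbol q^*)=W(\boldsymbol v,\boldsymbol q^*).
$$

Taking suprema and applying Lemma 1 gives $V(\boldsymbol u)\le V(\boldsymbol v)$. ∎

## 4. Concluding Remarks and Future Work

Greedy ranking is optimal because a single sorting serves two purposes. Putting the larger match probabilities first minimizes cost, and giving them to the better workers maximizes value.

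Some restriction on $F$ is needed, since MMR give counterexamples for $\mathrm{Beta}(k,1)$ costs with $k>1$. Concavity is not necessary, since they also show that all rankings tie under Logistic costs. Lemma 2 uses only the sign of one expression that is linear in $M$. Checking that sign directly may settle cases such as Normal and Log-normal costs, for which MMR report numerical evidence. We do not address those cases here.

## Appendix. Profit and Weighted Objectives

Fix $\lambda\in[0,1]$, and let acceptance at position $t$ yield $u_t-(1-\lambda)Z-\lambda w_t$, where $Z$ is the accepting worker's cost. This is welfare when $\lambda=0$ and platform profit when $\lambda=1$. MMR prove greedy optimality for these objectives under a condition involving four derivatives of the cost function. They verify that condition for Uniform and (truncated) Exponential costs. Concavity of $F$ is enough.

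**Corollary 1.** *Under Assumption 1, greedy ranking is optimal for every $\lambda\in[0,1]$.*

*Proof.* Replace $M$ by $M_\lambda=(1-\lambda)M+\lambda Q$ in the definitions of $C$ and $W$. Like $M$ and $Q$, this function is non-decreasing, convex, and zero on $[0,F(0)]$.

If $q>0$ is a value of $F$, then the lowest wage accepted with probability $q$ is $Q(q)$. The wage of an offer accepted with probability zero does not affect the payoff. So $W(\boldsymbol u,\boldsymbol q)$ is the best expected payoff among wage vectors with acceptance probabilities $\boldsymbol q$, whenever such wages exist.

The last paragraph of the proof of Lemma 1 again disposes of probabilities in $(0,F(0))$, so Lemma 1 holds for this objective. The proofs of Lemma 2 and Theorem 1 then apply unchanged. ∎
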